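\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\q}{\quad}
\newcommand{\nin}{\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sbb}{{\mathbf s}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\begin{document}
\title[Good sections by division with remainder]
{Good sections of formal Brieskorn lattices by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A theorem of M.~Saito says that a good section of the formal Brieskorn lattice of an isolated singularity extends uniquely over any deformation. We prove it by a division with remainder. The given section defines a degree function on the lattice of the deformation, every element can be divided by $\dd_t^{-1}$ with a unique remainder of degree at most zero, and the remainders form the image of the extension. The proof starts from the definition of the lattice and quotes only the exactness of a Koszul complex. It uses no exponential operator, no gauge transformation, and no freeness theorem.
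\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Let $f$ be a germ of a holomorphic function on $(X,0)=(\C^{n+1},0)$ with an isolated singularity. Let $F$ be a deformation of $f$ with parameters $\sbb=(s_1,\dots,s_m)$, viewed as an element of $\OO_{X,0}[[\sbb]]$. Write $u$ for $\dd_t^{-1}$, and put
$$A^p:=\Om^p_{X,0}[[u]],\q\de_f:=ud-df\wedge,\q\de_F:=ud-dF\wedge,$$
where $d$ is the differential along $X$. The formal Brieskorn lattices of $f$ and $F$ are
$$H_f:=A^{n+1}/\de_fA^n,\q H_F:=A^{n+1}[[\sbb]]\big/\de_F\bigl(A^n[[\sbb]]\bigr).$$
(In \cite{Sa2} they are called $\widehat H''_f$ and $\widehat H''_{F,\widehat S}$.) Both carry an action of $t$, and the operators $D_i:=u\dd_{s_i}$ act on $H_F$, see (1.1.1) below. Setting $\sbb=0$ gives a map $H_F\to H_f$, written $v\mapsto v|_0$. It induces a map between the quotients
$$\Om_F:=H_F/uH_F,\q\Om_f:=H_f/uH_f=\Om^{n+1}_{X,0}/df\wedge\Om^n_{X,0}.$$
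\sk
A $\C$-linear section $\si_0$ of $H_f\to\Om_f$ is called {\it good} if its image $I_0$ satisfies
$$tI_0\subset I_0+uI_0.
\leqno(0.1)$$
A $\C[[\sbb]]$-linear section $\si$ of $H_F\to\Om_F$ is called {\it good} if its image $I$ satisfies
$$tI\subset I+uI,\q D_iI\subset I+uI\q(1\les i\les m).
\leqno(0.2)$$
(The second condition is the usual one, $\dd_{s_i}I\subset I+\dd_tI$, multiplied by $u$; see Remark~2.5.) We say that $\si$ {\it extends} $\si_0$ if $\si(z)|_0=\si_0(z|_0)$ for all $z\in\Om_F$. Both sides project to $z|_0$, so this just means $I|_0\subset I_0$.
\sk
Good sections are the starting point for the construction of primitive forms, see \cite{SK}, \cite{Sa1}. Our purpose is to give a simpler proof of the main theorem of \cite{Sa2}.
\ms\nin
{\bf Theorem~1} (M.~Saito \cite[Theorem~1]{Sa2}). {\it Every good section $\si_0$ of $H_f\to\Om_f$ has exactly one extension to a good section $\si$ of $H_F\to\Om_F$.}
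\ms
The convergent counterpart, which we do not treat, is due to Malgrange \cite{Ma1}, \cite{Ma2}; see also \cite[Theorem~5.1]{DH}. In the formal case the proofs known to us are of two kinds.
\sk
In the first, one inverts $u$, trivializes the connection, and intersects the lattice with the flat extension of $I_0[u^{-1}]$. This is the method of Barannikov \cite{Ba}. It is carried out for Brieskorn lattices with the operator $e^{(F-f)/u}$ by C.~Li, S.~Li and K.~Saito \cite{LLS} and by M.~Saito \cite{Sa2}. Its matrix form is the Birkhoff factorization of a fundamental solution, see \cite{Gu}, \cite[Theorem~4.6]{Ir}. The trivialization takes place in a completed Gauss-Manin system over $\C((u))[[\sbb]]$. Accordingly, it is shown in \cite{Sa2} that this system and the lattice are free, by exchanging cohomology with a projective limit, and then that the inclusion of the lattice is strict for the $\sbb$-adic filtration.
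\sk
In the second, one takes a basis of the lattice, so that freeness is again needed, and solves the differential equations for a change of basis which normalizes the connection matrices. This is done by Hinault, Yu, Zhang and Zhang \cite[Theorem~4.2]{HYZZ} in the more general setting of logarithmic F-bundles; see also \cite{HLYZZ}. The equations are solved order by order, one variable after another. The remaining equations, including the one in the direction of $u$, are then verified by using integrability.
\sk
We stay inside $H_F$, take no basis, and write down the image of $\si$ directly:
$$I=\bigl\{v\in H_F\,\big|\,(D^av)|_0\in I_0+uI_0+\cdots+u^{|a|}I_0\,\,\,\text{for all}\,\,\,a\in\N^m\bigr\}.
\leqno(0.3)$$
This is the set of elements of degree $\les0$ for a degree function which $u$ raises by one, and which $t$ and the $D_i$ raise by at most one. Theorem~1 then comes down to one statement: division by $u$ with remainder in $I$ is possible and unique. This is a triangular system with one unknown for each condition in (0.3), so there are no compatibility conditions to check.
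\sk
Two ideas are borrowed. That the image of a good extension must satisfy the conditions in (0.3) is, in other notation, the last step of the proof of \cite[Theorem~1.4]{Sa2}, and it gives the uniqueness here as it does there. The removal of high powers of $u$ order by order is familiar from the recursions in \cite{Ir}, \cite{LLS} and \cite[2.3]{Sa2}. The simplification comes from taking the conditions as the definition of $I$ and solving them on differential forms. The trivialization and the structure theorems which support it can then be dropped.
\ms
In Section 1 we list the commutation relations and recall why $H_f$ has no $u$-torsion. In Section 2 we introduce the degree and prove Theorem~1. In Section 3, which is not needed for the proof, we compare with \cite{Sa2} and comment on primitive forms.
\bs\bs
\vbox{\centerline{\bf 1. Operators on formal Brieskorn lattices}
\bs\nin
In this section we fix the notation and recall one standard lemma with its proof.}
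\ms\nin
{\bf Notation~1.1.} For $a,b\in\N^m$ we use the multi-index notation $|a|$, $a!$, $\sbb^a$, $D^a$, and we write $b<a$ if $b\ne a$ and $b_i\les a_i$ for all $i$. The class of a form in $H_f$ or $H_F$ is denoted by square brackets. On $A^{\bullet}[[\sbb]]$ put
$$t:=F+u^2\frac{\dd}{\dd u},\q D_i:=u\frac{\dd}{\dd s_i}-\frac{\dd F}{\dd s_i}.
\leqno(1.1.1)$$
We have $t\de_F=\de_F(t+u)$ and $D_i\de_F=\de_FD_i$, so these operators act on $H_F$. They are the actions given by \cite[(1.1.2)]{Sa2}. In the same way $t$ acts on $H_f$, with $f$ in place of $F$, and $v\mapsto v|_0$ commutes with $t$ and $u$. By (1.1.1) the $D_i$ commute with each other and with $u$, and
$$tu=u(t+u),\q D_it=(t-u)D_i,\q D_ig=gD_i+u\frac{\dd g}{\dd s_i}\q(g\in\C[[\sbb]]).
\leqno(1.1.2)$$
\ms\nin
{\bf Lemma~1.2.} {\it Multiplication by $u$ is injective on $H_f$.}
\ms\nin
{\it Proof.} The singularity is isolated, so the partial derivatives of $f$ form a regular sequence in $\OO_{X,0}$, and their Koszul complex $(\Om^{\bullet}_{X,0},df\wedge)$ is exact in degrees $\les n$, see \cite[Theorems~16.5 and 17.4]{Mat}. Suppose $u\om=\de_f(\eta_0+u\eta_1)$ with $\om\in A^{n+1}$, $\eta_0\in\Om^n_{X,0}$, $\eta_1\in A^n$. Setting $u=0$ gives $df\wedge\eta_0=0$. Hence $\eta_0=df\wedge\xi=u\,d\xi-\de_f\xi$ for some $\xi\in\Om^{n-1}_{X,0}$. Since $\de_f^2=0$, we get $u\om=u\,\de_f(d\xi+\eta_1)$ in $A^{n+1}$, and so $[\om]=0$.\qed
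\bs\bs
\vbox{\centerline{\bf 2. Degree and division}
\bs\nin
In this section we fix a good section $\si_0$ with image $I_0$ and prove Theorem~1.}
\ms\nin
{\bf 2.1.~The degree.} Put $V_k:=I_0+uI_0+\cdots+u^kI_0\subset H_f$, with $V_k:=0$ for $k<0$. Since $H_f=I_0\oplus uH_f$ and $u$ is injective, we have
$$H_f=V_k\oplus u^{k+1}H_f\q(k\ges0),
\leqno(2.1.1)$$
$$uh\in V_{k+1}\iff h\in V_k\q(h\in H_f,\,\,k\in\Z).
\leqno(2.1.2)$$
For $v\in H_F$, define $\deg v\in\Z\cup\{\pm\infty\}$ by requiring for $k\in\Z$ that
$$\deg v\les k\iff(D^av)|_0\in V_{k+|a|}\q\text{for all}\,\,\,a\in\N^m.
\leqno(2.1.3)$$
\ms\nin
{\bf Lemma~2.2.} {\it The elements of degree $\les k$ form a $\C[[\sbb]]$-submodule of $H_F$, and}
$$\deg uv=\deg v+1,\q\deg D_iv\les\deg v+1,\q\deg tv\les\deg v+1.
\leqno(2.2.1)$$
\ms\nin
{\it Proof.} The conditions in (2.1.3) are $\C$-linear in $v$. If $\deg v\les k$ and $g\in\C[[\sbb]]$, then (1.1.2) gives
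$$(D^agv)|_0=\sum_{b\les a}\binom{a}{b}\frac{\dd^{|b|}g}{\dd\sbb^b}(0)\,u^{|b|}(D^{a-b}v)|_0\in V_{k+|a|}.$$
So we get a submodule. The first formula in (2.2.1) follows from (2.1.2), and the second from the definition. For the third, note that $tV_j\subset V_{j+1}$ for all $j$, by (0.1) and $tu^l=u^l(t+lu)$. Hence $\deg v\les k$ implies
$$(D^atv)|_0=(t-|a|u)\bigl((D^av)|_0\bigr)\in V_{k+1+|a|},$$
that is, $\deg tv\les k+1$.\qed
\ms\nin
{\bf Proposition~2.3} (division with remainder). {\it For each $v\in H_F$ there is exactly one $w\in H_F$ such that $\deg(v-uw)\les0$.}
\ms\nin
{\it Proof.} Choose a $\C$-linear complement $B$ of $\de_fA^n$ in $A^{n+1}$, so that $B$ maps bijectively onto $H_f$. Every class $[\al]\in H_F$ has a representative in $B[[\sbb]]$. Indeed, the coefficient of $\sbb^a$ in the equation $\be+\de_F\eta=\al$ reads
$$\be_a+\de_f\eta_a=\al_a+(\text{terms depending only on the $\eta_b$ with $b<a$}),$$
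and we can solve for $\be_a\in B$ and $\eta_a\in A^n$ by induction on $|a|$.
\sk
It is therefore enough to show that exactly one series $\be=\sum_a\be_a\sbb^a\in B[[\sbb]]$ satisfies
$$\bigl(D^a(v-u[\be])\bigr)\big|_0\in V_{|a|}\q\text{for all}\,\,\,a\in\N^m.
\leqno(2.3.1)$$
By (1.1.1), $D^a$ is the sum of $u^{|a|}(\dd/\dd\sbb)^a$ and a combination of the $(\dd/\dd\sbb)^b$ for $b<a$, with coefficients in $\OO_{X,0}[[u,\sbb]]$. So the left-hand side of (2.3.1) has the form
$$r_a-a!\,u^{|a|+1}[\be_a],$$
where $r_a\in H_f$ depends only on $v$ and the $\be_b$ with $b<a$. By (2.1.1) and Lemma~1.2, this lies in $V_{|a|}$ for exactly one $\be_a\in B$. Induction on $|a|$ completes the proof.\qed
\ms\nin
{\bf 2.4.~Proof of Theorem~1.} Let $I:=\{v\in H_F\mid\deg v\les0\}$, as in (0.3). It is a $\C[[\sbb]]$-submodule by Lemma~2.2, and $H_F=I\oplus uH_F$ by Proposition~2.3. So $I$ is the image of a $\C[[\sbb]]$-linear section $\si$. The condition for $a=0$ gives $I|_0\subset I_0$, so $\si$ extends $\si_0$.
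\sk
Let $v$ be an element of $tI$ or of $D_iI$. Then $\deg v\les1$ by (2.2.1). Write $v=r+uw$ with $r\in I$. Then $\deg uw\les1$, and hence $\deg w\les0$. Thus $v\in I+uI$, and $\si$ is good.
\sk
Finally, let $I'$ be the image of any good extension of $\si_0$. Iterating (0.2) gives $D^aI'\subset I'+uI'+\cdots+u^{|a|}I'$. Hence $(D^aI')|_0\subset V_{|a|}$ for all $a$, which means $I'\subset I$. Both are complements of $uH_F$, so $I'=I$.\qed
\ms\nin
{\bf Remark~2.5.} In \cite{Sa2} the lattice is regarded as a submodule of the Gauss-Manin system
$$G_F:=\Om^{n+1}_{X,0}((u))[[\sbb]]\big/\de_F\bigl(\Om^n_{X,0}((u))[[\sbb]]\bigr).$$
There $u$ is invertible, so $\dd_{s_i}I\subset I+u^{-1}I$ is the same as the second condition of (0.2). The injectivity of $H_F\to G_F$, which is implicit in that formulation, also follows from the above. If $w\in H_F$ vanishes in $G_F$, then each $(D^aw)|_0$ vanishes in $\Om^{n+1}_{X,0}((u))/\de_f\Om^n_{X,0}((u))=H_f[u^{-1}]$, and hence in $H_f$ by Lemma~1.2. So $\deg uw=-\infty$, and Proposition~2.3 with $v=0$ gives $w=0$.
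\bs\bs
\vbox{\centerline{\bf 3. Comparison with earlier constructions}
\bs\nin
In this section we relate the argument to \cite{Sa2} and \cite{HYZZ}, and test it on a known example.}
\ms\nin
{\bf Remarks~3.1.} (i) The operator $\Phi=e^{(f-F)/u}$ of \cite[Proposition~1.3]{Sa2} turns $\dd_{s_i}$ into the ordinary partial derivative. By Taylor's formula,
$$\Phi(v)=\sum_a u^{-|a|}(D^av)|_0\,\frac{\sbb^a}{a!}.$$
So (0.3) describes the same module as \cite[(1.4.2)]{Sa2}, as it must, and Proposition~2.3 takes the place of the decomposition \cite[(1.4.5)]{Sa2}. No flatness over $\C[[\sbb]]$ has to be proved beforehand, because we use only the surjectivity of $B[[\sbb]]\to H_F$. Its injectivity is a by-product, since any $\be$ with $[\be]=0$ solves (2.3.1) for $v=0$.
\ms
(ii) Condition (0.1) enters only in the bound for $\deg tv$, and the uniqueness argument does not involve $t$. Hence {\it every} section of $H_f\to\Om_f$ has a unique extension satisfying the second condition of (0.2). This includes the uniqueness assertion of \cite[Theorem~1.4]{Sa2}.
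\ms
(iii) The arguments of 2.1--2.4 apply equally to $\C[[u,\sbb]]^r$ with commuting operators $D_i=u\,\dd/\dd s_i+C_i$ and an operator $t=u^2\dd/\dd u+K$ satisfying (1.1.2), where $C_i$ and $K$ are matrices over $\C[[u,\sbb]]$. This is the formal setting of \cite{HYZZ} without logarithmic poles. In this case $B=\C[[u]]^r$, and both Lemma~1.2 and the first paragraph of the proof of Proposition~2.3 can be omitted.
\ms
(iv) Formal primitive forms are defined in \cite[2.1]{Sa2} as flat lifts of suitable elements $\ze_0\in I_0$. A flat lift is an element $\ze\in I$ with $\ze|_0=\ze_0$ and $D_i\ze\in I$ for all $i$. By (0.3) these conditions amount to
$$\ze|_0=\ze_0,\q(D^a\ze)|_0\in V_{|a|-1}\q(a\ne0).
\leqno(3.1.1)$$
For $\ze=[\be]$ with $\be\in B[[\sbb]]$, this is again a triangular system, with leading terms $a!\,u^{|a|}[\be_a]$. It has a unique solution by (2.1.1) and Lemma~1.2.
\ms\nin
{\bf Example~3.2.} Let $f=x^7+y^3$ and $F=f+sg$ with $g=x^5y$. We omit $dx\wedge dy$ from the notation. Let $I_0$ be spanned by the $[x^iy^j]$ with $i\les5$, $j\les1$, and take $\ze_0=[1]$. In $H_f$ we have
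$$[x^iy^j]=\tfrac{i-6}{7}\,u\,[x^{i-7}y^j]\q(i\ges6),\q\q[x^iy^j]=\tfrac{j-2}{3}\,u\,[x^iy^{j-3}]\q(j\ges2).$$
Since $D=u\,\dd/\dd s-g$, condition (3.1.1) for $\ze=[\sum_b\be_bs^b]$ with $\be_0=1$ becomes
$$\sum_{b=0}^a\frac{a!}{(a-b)!}\,u^b\,[(-g)^{a-b}\be_b]\in V_{a-1}\q(a\ges1).$$
The classes of $g^2$, $g^4$, $g^5$, $gx$, $g^2x$ vanish, while
$$[g]\in V_0,\q[g^3]=\tfrac{6}{7^2}\,u^3[x],\q[g^3x]=\tfrac{10}{7^2}\,u^3[x^2],\q[g^6]=\tfrac{5440}{7^4}\,u^6[x^2].$$
So we can take $\be_1=\be_2=\be_4=\be_5=0$ and
$$\be_3=\frac{x}{7^2},\q\be_6=\frac{1200-5440}{6!\cdot7^4}\,x^2=-\frac{53}{3^2\cdot7^4}\,x^2.$$
These are the coefficients of $s_{(5,1)}^3$ and $s_{(5,1)}^6$ in the primitive form computed in \cite[2.4]{Sa2} and \cite{LLS}.

\end{document}
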